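\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{note}[theorem]{Note}

\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbf R}
\newcommand{\Sph}{\mathbf S}
\newcommand{\B}{\mathbf B}
\newcommand{\eps}{\varepsilon}

\title[The Cartan--Hadamard conjecture in dimension five]
{A short proof of the Cartan--Hadamard conjecture in dimension five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the sharp Euclidean isoperimetric inequality, with
its equality case, in Cartan--Hadamard $5$-manifolds. We compare the
gravitational attraction that a set exerts at its boundary points with that of
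a Euclidean ball. For a minimizer of the isoperimetric deficit, the error in
this comparison has the right sign on average, by the first variation along
explicit radial vector fields. No regularity theory for minimizers is needed,
and curvature enters only through the Rauch and Hessian comparison theorems.
The same argument covers dimensions $2$, $3$, and $4$.
\end{abstract}

\maketitle

\section{Introduction}

Let $M^n$ be a Cartan--Hadamard manifold, that is, a Riemannian manifold which
is complete, simply connected, and has sectional curvature at most zero.
According to the Cartan--Hadamard conjecture \cite{aubin,gromov}, enclosing a
given volume takes at least as much perimeter in $M^n$ as in $\R^n$. The case
$n=5$ is a recent theorem of Chen, Ghomi, and Wang \cite{cgw}, of which we give
an elementary proof. We write $\B^n$ and $\Sph^{n-1}$ for the Euclidean unit
ball and sphere. For a set $\Omega$ of finite perimeter, $|\Omega|$ is its
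volume, $\Gamma$ its reduced boundary, $\nu$ its outward unit normal, and
$|\Gamma|$ its perimeter.

\begin{theorem}\label{thm:main}
Every bounded set $\Omega\subset M^5$ of finite perimeter and positive volume
satisfies
\begin{equation}\label{eq:main}
\frac{|\Gamma|^5}{|\Omega|^4}\geq\frac{|\Sph^4|^5}{|\B^5|^4}.
\end{equation}
If equality holds, then $\Omega$ agrees, up to a null set, with a domain
isometric to a Euclidean ball.
\end{theorem}

Dimensions $2$, $3$, and $4$ are due to Weil \cite{weil}, Kleiner
\cite{kleiner}, and Croke \cite{croke}. The proof in \cite{cgw}, extended to
$n\leq9$ in \cite{cgw2}, uses singular integrals over pairs of boundary points,
a matrix estimate for Jacobi fields, and the regularity and profile theory of
isoperimetric regions in a ball \cite{ghomi-spruck}. OpenAI
\cite{openai1,openai2} then settled the conjecture in all dimensions; see also
Agnoletto--Da Silva--Nardulli--Resende \cite{adnr}. The argument of
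\cite{openai2}, streamlined by Lytchak \cite{lytchak}, solves a Yamabe-type
problem on an extremal cycle and studies a concentrating family of test
functions. Ghomi--Stavroulakis \cite{ghomi-stavroulakis} have given another
proof for $n\leq4$ by the ABP method. We use none of these results.

Our main step concerns sets that satisfy a weak, one-sided form of the constant
mean curvature condition. For $q\in M$ put $r_q\coloneqq\dist(\cdot,q)$. A
\emph{radial field centered at $q$} is a vector field $X=h(r_q)\nabla r_q$,
where $h\geq0$ is smooth, bounded, and zero near $0$. Its tangential divergence
along $\Gamma$ is
$\diver_\Gamma X\coloneqq\diver X-\langle\nabla_\nu X,\nu\rangle$.

\begin{theorem}\label{thm:perimeter}
Let $\Omega\subset M^5$ be a bounded set of finite perimeter with
$|\Omega|=R^5|\B^5|$, where $R>0$. Suppose that
\begin{equation}\label{eq:variation}
\int_\Gamma\diver_\Gamma X\leq\frac4R\int_\Gamma\langle X,\nu\rangle
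\end{equation}
for all radial fields $X$ centered at points of $\Omega$. Then
$|\Gamma|\geq R^4|\Sph^4|$. If equality holds, then $\Omega$ agrees, up to a
null set, with a geodesic ball isometric to $R\B^5$.
\end{theorem}

The proof pairs a boundary point with an \emph{interior} point. Its model is
the ``Little Prince'' argument of Kloeckner--Kuperberg \cite{kk} in dimension
$2$ (see \cite{hhm} for the planar case), which bounds the attraction of
$\Omega$ at each boundary point and then applies Gauss's law. That argument is
not sharp in higher dimensions. The new step here is to correct the attraction
by a term whose average is controlled by \eqref{eq:variation}. We find this
term by calibrating a radial weight against the round ball
(Section~\ref{sec:euclidean}), an idea taken from \cite{cgw}. For our weight,
nonpositive curvature affects each term in the favorable direction
(Sections~\ref{sec:transition} and~\ref{sec:perimeter}). So, as in Croke's
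proof, the Jacobian of the exponential map need only be bounded from below.

Theorem~\ref{thm:main} follows by minimizing the isoperimetric deficit in a
geodesic ball (Section~\ref{sec:isoperimetric}). Passing to an extremal object
goes back to Almgren \cite{almgren} and Kleiner \cite{kleiner}. Testing it only
against radial contractions, which requires no regularity, is also done in
\cite{openai2} and \cite[\S5]{lytchak}. With simpler weights our proof works
for $n=2,3,4$ (Note~\ref{note:low}); we make no claim for $n\geq6$.

\section{The Euclidean Case}\label{sec:euclidean}

Here we explain the method in $\R^5$ and choose the weight. Only
Lemmas~\ref{lem:weight} and~\ref{lem:ball} will be needed later.

\subsection{Overview}
Let $\Omega\subset\R^5$ be a smooth bounded domain. For $p\in\Gamma$ and
$q\neq p$, set
$$
r\coloneqq|p-q|,\qquad u\coloneqq\frac{\langle p-q,\nu_p\rangle}{r}\in[-1,1].
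$$
Gauss's law says that $\int_\Gamma u/r^4\,dp=|\Sph^4|$ for $q\in\Omega$. Thus
$|\Sph^4||\Omega|$ is the integral over $p\in\Gamma$ of the \emph{attraction}
$\int_\Omega u/r^4\,dq$. If a ball tangent to $\Gamma$ at $p$ maximized the
attraction among sets of the same volume, then \eqref{eq:main} would follow.
But the maximizers are the sets $\{u>cr^4\}$, while the ball of diameter $1$
with outward normal $\nu_p$ at $p$ is $\{u>r\}$. We will modify the integrand
so that this ball becomes the maximizer.

\subsection{The Minkowski identity}
Suppose that $\Gamma$ has constant mean curvature $8$, the value for a sphere
of diameter $1$. Given a smooth function $f$ on $(0,\infty)$ and $q\in\Omega$,
let $X\coloneqq f(r_q)\nabla r_q$. Then
$\diver_\Gamma X-8\langle X,\nu\rangle$ is equal to
\begin{equation}\label{eq:L}
L=L(r,u)\coloneqq(1-u^2)f'(r)+\Big(\frac{3+u^2}{r}-8u\Big)f(r).
\end{equation}
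This is the intrinsic divergence of the tangential part of $X$, so
\begin{equation}\label{eq:flat-minkowski}
\int_\Gamma L\,dp=0\qquad\text{for all }q\in\Omega.
\end{equation}
We may therefore subtract $L$ from any multiple of $u/r^4$ without changing the
integral over $\Gamma\times\Omega$.

\subsection{Calibration}
We want $\{u>r\}$ to be a superlevel set of $3u/r^4-L$, where the factor $3$ is
only a normalization. This requires $L(r,r)=3/r^3-c$ for a constant $c$. By
\eqref{eq:L},
\begin{equation}\label{eq:ode}
r^3(1-r^2)L(r,r)=\big(r^3(1-r^2)^2f\big)'.
\end{equation}
Integrating from $0$, and choosing $c=24$ so that the solution is regular at
$r=1$, leads to
\begin{equation}\label{eq:f}
f(r)\coloneqq\frac3{r^2}+\frac4{1+r}+\frac1{(1+r)^2}
=\frac{4r^3+8r^2+6r+3}{r^2(1+r)^2}.
\end{equation}
From now on $L$ is given by \eqref{eq:L} with this $f$. Note that
$L=O(r^{-3})$ as $r\to0$.

\begin{lemma}\label{lem:weight}
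For all $r>0$ and $-1\leq u\leq1$,
\begin{enumerate}
\item[(i)] $L+24>0$;
\item[(ii)] $L+24-3u/r^4$ is a positive multiple of $r-u$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $f$ is decreasing and $r^2f$ is increasing, $-2f/r\leq f'\leq0$. Hence
$$
L\geq\frac fr\big(1+3u^2-8ru\big)\geq\frac fr\Big(1-\frac{16r^2}3\Big),
$$
and (i) follows from
$$
24+\frac fr\Big(1-\frac{16r^2}3\Big)
=\frac{(4r^2-3)^2+2r(4r^4-6r^2+9)}{3r^3(1+r)^2}>0.
$$
Next, $r^3(1-r^2)^2f=3r-r^3-6r^4+4r^6$ has derivative $(1-r^2)(3-24r^3)$. So
$L(r,r)=3/r^3-24$ by \eqref{eq:ode}. Subtracting this from \eqref{eq:L} gives
$$
L+24-\frac{3u}{r^4}
=(r-u)\Big[\frac3{r^4}+8f-(r+u)\Big(\frac fr-f'\Big)\Big].
$$
As $u\leq1$ and $0<f/r-f'\leq3f/r$, the bracket is at least
$$
\frac3{r^4}+\Big(5-\frac3r\Big)f
=\frac{20r^5+28r^4+6r^3-3r+3}{r^4(1+r)^2}.
$$
This is positive, because $3r<6r^3+3$ for all $r>0$.
\end{proof}

\begin{lemma}\label{lem:ball}
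Let $D\subset\R^5$ be an open ball of diameter $1$, and $p\in\partial D$. Then
$D=\{r<u\}$, and
$$
\int_D\Big(\frac{3u}{r^4}-L\Big)\,dq=\frac3{10}|\Sph^4|.
$$
\end{lemma}

\begin{proof}
The inequality $r<u$ is equivalent to $|q-p+\nu_p/2|<1/2$, which describes $D$.
In polar coordinates about $p$,
$$
\int_D\frac u{r^4}\,dq=\int_{\Sph^4\cap\{u>0\}}u^2=\frac{|\Sph^4|}{10}.
$$
By \eqref{eq:flat-minkowski} and Fubini's theorem,
$\int_{\partial D}\int_DL\,dq\,dp=0$. The inner integral is independent of $p$
by rotational symmetry, so it vanishes.
\end{proof}

\section{Transition to Cartan--Hadamard Manifolds}\label{sec:transition}

Now let $\Omega\subset M=M^5$ be a bounded set of finite perimeter. We show
that Gauss's law remains an identity, while \eqref{eq:flat-minkowski} becomes
an inequality.

\subsection{Preliminaries}\label{sec:prelim}
Recall that $\exp_p\colon T_pM\to M$ is a diffeomorphism for each $p$, and that
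geodesic balls in $M$ are convex. The Rauch and Hessian comparison theorems
\cite[Ch.~6]{petersen} give
\begin{equation}\label{eq:comparison}
|d\exp_p(\xi)|\geq|\xi|,\qquad
\nabla^2r_q\geq\frac{g-dr_q\otimes dr_q}{r_q},
\end{equation}
where $\xi$ is any tangent vector of $T_pM$, and $g$ is the metric of $M$. For
$p\in\Gamma$ and $q\neq p$, set
$$
r\coloneqq\dist(p,q),\qquad u\coloneqq\langle\nabla r_q(p),\nu_p\rangle.
$$
Let $J(p,q)\,dr\,d\theta$ be the volume element at $q$ in geodesic polar
coordinates about $p$. Then $J/r^4$ is the Jacobian of $\exp_p$ at
$\exp_p^{-1}(q)$, so $J\geq r^4$ by \eqref{eq:comparison}.

It is classical that $J(p,q)=J(q,p)$. Indeed, in a parallel normal frame along
the geodesic from $p$ to $q$, let $A$ and $\tilde A$ be the matrix solutions of
the Jacobi equation with $A(0)=\tilde A(r)=0$ and $A'(0)=-\tilde A'(r)=I$.
Their Wronskian $(A')^T\tilde A-A^T\tilde A'$ is constant, so
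$\tilde A(0)=A(r)^T$. Taking determinants gives the claim.

We need three basic facts about bounded sets of finite perimeter. They are
proved in \cite[Chs.~12, 15, 17]{maggi} for $\R^n$, and hold equally for a
smooth Riemannian metric.
\begin{enumerate}
\item[(P1)] A sequence of subsets of a closed ball $B$ with bounded perimeters
has a subsequence converging in $L^1$ to a subset of $B$. Perimeter is lower
semicontinuous under this convergence.
\item[(P2)] $\int_\Omega\diver X=\int_\Gamma\langle X,\nu\rangle$ for every
smooth vector field $X$.
\item[(P3)] Under the flow of a bounded smooth vector field $X$, the perimeter
and volume of $\Omega$ have initial derivatives $\int_\Gamma\diver_\Gamma X$
and $\int_\Gamma\langle X,\nu\rangle$, respectively.
\end{enumerate}

Since $J/r^4$ is bounded on bounded subsets of $M\times M$, the integral
$\int_\Omega r^{-4}\,dq$ is bounded uniformly in $p\in\Gamma$. Hence $u/J$ and
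$L$ are integrable on $\Gamma\times\Omega$, and so on $\Gamma$ for almost every
$q\in\Omega$. This justifies the uses of dominated convergence and Fubini's
theorem below. Fix a smooth nondecreasing function $\chi$ with $\chi=0$ on
$[0,1]$ and $\chi=1$ on $[2,\infty)$, and put
$\chi_\eps(r)\coloneqq\chi(r/\eps)$.

\subsection{Gauss's law}
In $M$, the role of $r^4$ is played by $J$.

\begin{lemma}\label{lem:gauss}
For almost every $q\in\Omega$, we have $\int_\Gamma u/J\,dp=|\Sph^4|$.
\end{lemma}

\begin{proof}
In polar coordinates about $q$, the field $\chi_\eps(r_q)\nabla r_q/J(q,\cdot)$
has divergence $\chi_\eps'/J$, whose integral over $M$ is $|\Sph^4|$. So (P2)
gives
$$
\int_\Gamma\chi_\eps\frac uJ\,dp
=|\Sph^4|-\int_{M\setminus\Omega}\frac{\chi_\eps'}J.
$$
The last integrand is $O(\eps^{-5})$ and vanishes outside the ball of radius
$2\eps$ about $q$. Thus the last integral tends to $0$ with $\eps$ whenever $q$
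is a Lebesgue density point of $\Omega$.
\end{proof}

\subsection{The Minkowski inequality}
The next lemma is the only place where \eqref{eq:variation} is used.

\begin{lemma}\label{lem:minkowski}
Suppose that \eqref{eq:variation} holds with $R=1/2$. Then
$\int_\Gamma L\,dp\leq0$ for almost every $q\in\Omega$.
\end{lemma}

\begin{proof}
Let $X\coloneqq h(r_q)\nabla r_q$ with $h\coloneqq\chi_\eps f$. The tangential
part of $\nabla r_q$ has squared length $1-u^2$. So, by \eqref{eq:comparison},
the trace of $\nabla^2r_q$ on $\nu^\perp$ is at least $(3+u^2)/r$. Since
$h\geq0$ and $h'\geq\chi_\eps f'$,
$$
\diver_\Gamma X-8\langle X,\nu\rangle
\geq(1-u^2)h'+\Big(\frac{3+u^2}r-8u\Big)h\geq\chi_\eps L.
$$
Hence $\int_\Gamma\chi_\eps L\,dp\leq0$ by \eqref{eq:variation}, and we let
$\eps\to0$.
\end{proof}

\section{Proof of the Perimeter Inequality}\label{sec:perimeter}

Here we prove Theorem~\ref{thm:perimeter}. Rescaling the metric, we may assume
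that $R=1/2$, so that $\Omega$ has the volume of a Euclidean ball of
diameter~$1$.

\subsection{The attraction estimate}
The corrected attraction of $\Omega$ is at most that of the ball:

\begin{proposition}\label{prop:attraction}
For every $p\in\Gamma$,
\begin{equation}\label{eq:attraction}
\int_\Omega\Big(\frac{3u}J-L\Big)\,dq\leq\frac3{10}|\Sph^4|.
\end{equation}
\end{proposition}

\begin{proof}
Substitute $q=\exp_p(x)$, and let $U\coloneqq\exp_p^{-1}(\Omega)$. Then
$dq=(J/r^4)\,dx$, while $r=|x|$ and $u=-\langle x,\nu_p\rangle/|x|$ have their
Euclidean values in $T_pM$. Let $D\coloneqq\{r<u\}\subset T_pM$, which is a
ball of diameter $1$. Then
\begin{equation}\label{eq:chain}
\begin{aligned}
\int_\Omega\Big(L+24-\frac{3u}J\Big)\,dq
&=\int_U\Big((L+24)\frac J{r^4}-\frac{3u}{r^4}\Big)\,dx\\
&\geq\int_U\Big(L+24-\frac{3u}{r^4}\Big)\,dx\\
&\geq\int_D\Big(L+24-\frac{3u}{r^4}\Big)\,dx
=24|D|-\frac3{10}|\Sph^4|.
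\end{aligned}
\end{equation}
The first inequality holds by Lemma~\ref{lem:weight}(i), since $J\geq r^4$. The
second holds because, by Lemma~\ref{lem:weight}(ii), $D$ is exactly the set
where the integrand is negative. The last equality is Lemma~\ref{lem:ball}.
Since $|\Omega|=|D|$, this proves \eqref{eq:attraction}.
\end{proof}

\subsection{Integration}
By Lemmas~\ref{lem:gauss} and~\ref{lem:minkowski}, followed by Fubini's theorem
and \eqref{eq:attraction},
\begin{equation}\label{eq:integrated}
3|\Sph^4||\Omega|
\leq\int_{\Gamma\times\Omega}\Big(\frac{3u}J-L\Big)
\leq\frac3{10}|\Sph^4||\Gamma|.
\end{equation}
Thus $|\Gamma|\geq10|\Omega|=10|\B^5|/2^5=|\Sph^4|/2^4$, which is the asserted
inequality.

\subsection{Rigidity}
If $|\Gamma|=|\Sph^4|/2^4$, then equality holds throughout
\eqref{eq:integrated}, and hence in \eqref{eq:chain} for almost every
$p\in\Gamma$. Fix one such $p$. Since the signs in Lemma~\ref{lem:weight} are
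strict, $U=D$ up to a null set, and $J=r^4$ almost everywhere on $U$. By
continuity, $\exp_p$ has Jacobian $1$ on all of $D$. The singular values of
$d\exp_p$ are at least $1$ by \eqref{eq:comparison}, so on $D$ they all equal
$1$. Therefore $\exp_p$ is a Riemannian isometry of $D$ onto $\exp_p(D)$, which
agrees with $\Omega$ up to a null set.

This isometry carries the radii of $D$ to the geodesics of length $1/2$ issuing
from one point of $M$. So $\exp_p(D)$ is a geodesic ball. As this ball is
convex, the isometry also preserves distances measured in $M$. The proof of
Theorem~\ref{thm:perimeter} is complete.

\section{Proof of the Isoperimetric Inequality}\label{sec:isoperimetric}

It remains to produce a set to which Theorem~\ref{thm:perimeter} applies.
Define the \emph{deficit} of a bounded set of finite perimeter by
$$
\delta(\Omega)\coloneqq|\Gamma|-|\Sph^4|\Big(\frac{|\Omega|}{|\B^5|}\Big)^{4/5},
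$$
so that \eqref{eq:main} reads $\delta(\Omega)\geq0$.

\begin{proposition}\label{prop:minimizer}
Let $B\subset M^5$ be a closed geodesic ball. Then $\delta$ attains its minimum
among subsets of $B$. Every minimizer $\Omega$ of positive volume satisfies
\eqref{eq:variation}, where $R$ is given by $|\Omega|=R^5|\B^5|$.
\end{proposition}

\begin{proof}
Subsets of $B$ have bounded volume. So $\delta$ is bounded below, a minimizing
sequence has bounded perimeters, and (P1) yields a minimizer.

Let $\Omega\subset B$ be a minimizer of positive volume, and $X$ be a radial
field centered at $q\in\Omega$. For $t\geq0$, the flow $\Phi_t$ of $-X$ moves
each point along the geodesic segment joining it to $q$. Since $B$ is convex,
$\Phi_t(\Omega)\subset B$. Hence (P3) gives
$$
0\leq\frac d{dt}\Big|_{t=0^+}\delta\big(\Phi_t(\Omega)\big)
=-\int_\Gamma\diver_\Gamma X+\frac4R\int_\Gamma\langle X,\nu\rangle,
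$$
where we have used $|\Sph^4|=5|\B^5|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $B$ be a closed geodesic ball containing $\Omega$, and $\Omega^*$ minimize
$\delta$ among subsets of $B$. If $|\Omega^*|=0$, then $\delta(\Omega^*)=0$.
Otherwise $\delta(\Omega^*)\geq0$ by Proposition~\ref{prop:minimizer} and
Theorem~\ref{thm:perimeter}. In either case
$\delta(\Omega)\geq\delta(\Omega^*)\geq0$, which is \eqref{eq:main}.

If $\delta(\Omega)=0$, then $\Omega$ is itself a minimizer. So it satisfies
\eqref{eq:variation} by Proposition~\ref{prop:minimizer}, and the equality case
of Theorem~\ref{thm:perimeter} finishes the proof.
\end{proof}

\begin{note}\label{note:low}
In dimension $n$, a sphere of diameter $1$ has mean curvature $2(n-1)$, and
\eqref{eq:L} becomes
$$
L=(1-u^2)f'+\Big(\frac{n-2+u^2}r-2(n-1)u\Big)f.
$$
The proof above applies whenever there are a constant $c$ and a smooth weight
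$f\geq0$, bounded at infinity and with $L=O(r^{1-n})$ as $r\to0$, such that
$$
L+c>0,\qquad L+c-\frac u{r^{n-1}}=(r-u)\,Q\quad\text{with }Q>0.
$$
The attraction of the ball is then $|\Sph^{n-1}|/(2n)$, and
\eqref{eq:integrated} gives the sharp bound $|\Gamma|\geq2n|\Omega|$. For
$n=2$, take $f=0$ and $c=1$; this is the argument of \cite{kk}. For $n=3$, take
$f=1/(1+r)$ and $c=2$. Then
$$
L+2=2\Big(1-\frac u{1+r}\Big)^2+\frac{1+u^2}{r(1+r)^2},
\qquad
Q=\frac{1+2r^2}{r^2(1+r)}+\frac{(1-u)(1+2r)}{r(1+r)^2}.
$$
For $n=4$, take $f=1/r$ and $c=4$. Then
$$
L+4=1+3\Big(1-\frac ur\Big)^2+\frac{1-u^2}{r^2},
\qquad
Q=\frac{1-2ru+4r^2}{r^3}.
$$
All these quantities are positive, so the theorems of Weil, Kleiner, and Croke
follow as well, with their equality cases.
\end{note}

\end{document}
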